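\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Heisenberg-limited cavity magnomechanical gyroscope in a dissipative environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loss is a major obstacle to quantum-enhanced rotation sensing. A bound state of the probe and its environment preserves the signal at long times, but a state prepared in advance still loses a fixed fraction of its quanta, so the error retains shot-noise scaling. In this paper, we remove this limitation by operating the photon-magnon parametric pump while the probe is coupled to the environment. For Ohmic-family reservoirs we find a sharp threshold in the pump amplitude. Below it, no input state, pulse shape, or final measurement of the probe gives an error smaller than order $1/\sqrt{NT}$, where $N$ bounds the mean number of quanta and $T$ is the total time. Above it, a constant pump and homodyne detection give the Heisenberg scaling $1/(NT)$, even if the unpumped system has no bound state. When a bound state exists, an explicit pulse asymptotically attains $1/(\sqrt2NT)$ at zero temperature, which we show to be optimal for these controls even without loss. The pump amplitude does not grow with $N$ or $T$, and the scaling survives thermal noise and any fixed detection efficiency. All results are derived analytically from the exact non-Markovian dynamics.
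\end{abstract}

\maketitle

\section{INTRODUCTION}

Optical gyroscopes infer an angular velocity $\Omega$ from the Sagnac splitting of two modes \cite{Post}. With $N$ quanta of classical light and a time $T$, the error obeys the shot-noise limit (SNL), $\delta\Omega\sim1/(T\sqrt N)$. Squeezing and entanglement can lower it to the Heisenberg scaling $1/(NT)$. This gain is fragile. A fixed fractional loss restores shot-noise scaling in $N$ \cite{Escher}, and Markovian damping limits the error to order $1/\sqrt{NT}$ even with arbitrary control \cite{Gorecki}.

Environmental memory offers a partial remedy. Bai \emph{et al.} \cite{Bai19} showed that a probe-environment bound state preserves an interferometric signal, and Jiao and An \cite{Jiao} used this mechanism to obtain $\delta\Omega\propto1/T$ in a gyroscope. However, the bound state has a weight $Z<1$ in the probe, and the advantage in $N$ disappears at large $N$ \cite{Bai20,BaiAn}. For atoms in a reservoir of finite bandwidth, Bai and An \cite{BaiAn} recovered both scalings with a periodic frequency modulation, chosen for each $N$ so that $1-Z^2\sim1/N$. More recently, Heisenberg scaling in time has been studied for finite-dimensional probes using dressed states \cite{Koch} and fast Zeno or decoupling controls \cite{Shravan}. For bosonic probes, a squeezing term in the Hamiltonian improves the short-time precision \cite{Patra}, and the generation of squeezing in structured reservoirs has also been examined \cite{Wang}. To our knowledge, no scheme has reached $1/(NT)$ in a fixed Ohmic-family reservoir with a control strength that stays bounded as $N$ and $T$ grow.

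Cavity magnomechanical systems are well suited to this question because they contain their own source of squeezing. Yang \emph{et al.} \cite{Yang} proposed a gyroscope in which a driven yttrium iron garnet sphere prepares a two-mode squeezed coherent state of a photon mode and a magnon mode (see Ref.~\cite{Xiao} for an optical counterpart). Without loss, their error lies a factor $e^{-G}$ below the SNL, where $G$ is the squeezing parameter. With loss, they found that the phase error stays bounded in time when both modes form bound states, and diverges otherwise.

In this paper, we keep the dissipative model of Ref.~\cite{Yang} but use its parametric pump throughout the measurement. A pump tuned below the reservoir band squeezes a collective mode of the probe and the reservoir that cannot radiate, so the initial loss of a prepared state never occurs. We obtain three results. First, below an explicit pump threshold the error is at least of order $1/\sqrt{NT}$. Second, any pump amplitude above this threshold suffices for Heisenberg scaling, with or without a bound state. Third, in the bound-state regime the lossless optimum of the scheme of Ref.~\cite{Yang} is recovered, including its prefactor. Our protocols build on the SU(1,1) echo \cite{Yurke}, amplification before detection \cite{Caves}, phase measurement with displaced twin beams \cite{DAriano}, near-critical dynamics \cite{Chu}, and inverse engineering of pulses \cite{STA}. The lower bounds use the purification method of Refs.~\cite{Fujiwara,Escher}.

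\section{THEORETICAL MODEL}

The probe consists of a cavity mode $a$ and a magnon mode $m$, each coupled to its own reservoir. The Hamiltonian is ($\hbar=1$)
\begin{align}
H={}&\sum_{k=a,m}\Big\{\omega_0k^\dagger k+\int_0^\infty\!d\omega\,\big[\omega b_{k\omega}^\dagger b_{k\omega}+\sqrt{J(\omega)}\,(k^\dagger b_{k\omega}+\text{H.c.})\big]\Big\}+\Omega n_d\nonumber\\
&+\big[\xi(t)e^{-2i\mu t}a^\dagger m^\dagger+\mathcal E_a(t)a^\dagger+\mathcal E_m(t)m^\dagger+\text{H.c.}\big],\label{H}
\end{align}
where $n_d=a^\dagger a-m^\dagger m$ and
\begin{equation}
J(\omega)=\gamma\omega^s\omega_c^{1-s}e^{-\omega/\omega_c},\qquad \gamma,s,\omega_c>0.
\end{equation}
The first line is the model of Refs.~\cite{Jiao,Yang}. The second contains linear drives and the pump used in Ref.~\cite{Yang} for state preparation, with frequency $2\mu$ and amplitude $|\xi(t)|\le\xi_{\max}$. Frequencies are measured from the band edge of the reservoirs.

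Initially the reservoirs are uncorrelated with the probe and are in thermal states with the same bounded occupation $n(\omega)$. The vacuum case $n=0$ is that of Refs.~\cite{Jiao,Yang}. The coupling is never switched off, and only the probe is measured, at time $T$. We evaluate the error $\delta\Omega$ by error propagation at the working point $\Omega=0$. Any other working point $\Omega_0$ reduces to this one if the bias magnetic field shifts the magnon frequency by $2\Omega_0$, which replaces $\omega_0$ by $\omega_0+\Omega_0$. The resource constraint at the working point is
\begin{equation}
\langle a^\dagger a+m^\dagger m\rangle_t\le N\quad\text{for all }0\le t\le T.\label{budget}
\end{equation}
For every measurement $\delta\Omega\ge\mathcal F^{-1/2}$, where $\mathcal F$ is the quantum Fisher information \cite{BC}. Throughout, $C$ denotes positive constants that may change from line to line. They, and the constants in $O(\cdot)$, may depend on the reservoir, $\omega_0$, $\xi_{\max}$, and the detection efficiency, but never on $N$ or $T$.

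To solve the dynamics, we write $a=(c_1-ic_2)/\sqrt2$ and $m=(c_1+ic_2)/\sqrt2$. We transform the reservoirs in the same way, which leaves their state unchanged. With $c_j=(x_j+ip_j)/\sqrt2$,
\begin{equation}
am=\tfrac12(c_1^2+c_2^2),\qquad n_d=x_1p_2-x_2p_1.
\end{equation}
The system thus has two identical axes $j=1,2$. They are coupled only by the rotation, which adds $\Omega c_1$ to $\dot c_2$ and $-\Omega c_2$ to $\dot c_1$.

We collect the operators of each axis into a vector $B_j=(c_j,b_{j\omega})$ and work in the frame rotating at $\mu$, with $\nu=\omega-\mu$. At $\Omega=0$, the fluctuations $\delta B_j=B_j-\langle B_j\rangle$ obey the same equation as a classical vector $z=(z_0,z_\omega)\in\mathbb C\oplus L^2(0,\infty)$,
\begin{equation}
i\dot z=Kz+\xi(t)Pz^*,\qquad Kz=\Big((\omega_0-\mu)z_0+\int\!\sqrt J\,z_\omega\,d\omega,\ \ \nu z_\omega+\sqrt J\,z_0\Big).\label{cl}
\end{equation}
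Here $P$ projects onto the probe vector $e=(1,0)$, and inner products are antilinear in the first argument. Direct differentiation shows that $\im\langle f,z\rangle$ is constant for any two solutions $f$ and $z$. The same holds for the observable $\sqrt2\im\langle f,\delta B_j\rangle$. For a coherent initial probe state, its variance is $\frac12\|f(0)\|_n^2$, where
\begin{equation}
\|z\|_n^2=|z_0|^2+\int[2n(\omega)+1]\,|z_\omega|^2d\omega.
\end{equation}

This conservation law yields the sensitivity in closed form. Let $f(t)$ solve Eq.~(\ref{cl}), with $f(T)$ a positive multiple of $e$, and let $\kappa>0$. We start from the coherent state with $\langle a\rangle=\langle m\rangle=i\kappa f_0(0)/\sqrt2$. We leave axis 2 undriven and drive axis 1 with
\begin{equation}
\mathcal E_1(t)=i\kappa\Big[2\xi(t)f_0^*(t)+\int\!\sqrt J\,f_\omega(0)e^{-i\nu t}d\omega\Big].\label{drive}
\end{equation}
Substitution shows that the mean fields are then $\langle c_1\rangle=i\kappa f_0(t)$ and $\langle b_{1\omega}\rangle=i\kappa[f_\omega(t)-f_\omega(0)e^{-i\nu t}]$. Including the rotation, the Heisenberg equations give
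\begin{equation}
f_0(T)\,p_2(T)=\sqrt2\im\langle f(0),B_2(0)\rangle+\sqrt2\,\Omega\int_0^T\im[f_0^*(t)c_1(t)]\,dt.
\end{equation}
We measure $p_2=(x_a-x_m)/\sqrt2$ with two homodyne detectors of efficiency $\eta>0$, which add $(1-\eta)/2\eta$ to its variance. The error is therefore exactly
\begin{equation}
\delta\Omega=\frac{\sqrt{\|f(0)\|_n^2+(\eta^{-1}-1)f_0(T)^2}}{2\kappa\int_0^T|f_0(t)|^2dt}.\label{exact}
\end{equation}
The mean number of quanta is $\kappa^2|f_0(t)|^2+N_s(t)$, where
\begin{equation}
N_s(t)=\Var x_j(t)+\Var p_j(t)-1=\tfrac12\|z^{(1)}(0)\|_n^2+\tfrac12\|z^{(2)}(0)\|_n^2-1,\label{Ns}
\end{equation}
and $z^{(1)}$ and $z^{(2)}$ are the solutions that equal $e$ and $ie$ at time $t$. A good pump thus makes $f$ large at intermediate times and small at both ends, while keeping $N_s$ within the budget.

We next determine the best precision that these controls allow. For a coherent or two-mode squeezed coherent input, and for arbitrary pumps and drives, the two axes are independent at $\Omega=0$ and have the same $2\times2$ covariance matrix. Let $\Sigma_+\ge\Sigma_-$ be its eigenvalues, and let $N_c=|\langle c_1\rangle|^2+|\langle c_2\rangle|^2$. Equation~(\ref{budget}) reads $\Sigma_++\Sigma_-+N_c\le N+1$. Expanding $n_d$ about the mean fields gives
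\begin{equation}
\Var n_d\le2\Sigma_+\Sigma_--\tfrac12+2\Sigma_+N_c\le2\Sigma_+(N+1-\Sigma_+)-\tfrac12\le\tfrac12N(N+2).
\end{equation}
Since $\mathcal F\le4\Var\int_0^Tn_d(t)\,dt\le4T^2\max_t\Var n_d(t)$, every such protocol obeys
\begin{equation}
\delta\Omega\ge\frac{1}{T\sqrt{2N(N+2)}}.\label{ceiling}
\end{equation}
This holds even for $J=0$. It also equals the optimum of the lossless result of Ref.~\cite{Yang}. In our notation that result is $\delta\phi=e^{-G}/\sqrt{N_c}$, with $\phi=2\Omega T$ and $N=N_c+2\sinh^2G$, and it reaches Eq.~(\ref{ceiling}) at $e^{2G}=N+1$.

\section{EFFECTS OF DISSIPATIVE ENVIRONMENTS}

The effect of the reservoir is governed by the quantity
\begin{equation}
\Lambda=\omega_0-\int_0^\infty\frac{J(\omega)}{\omega}d\omega=\omega_0-\gamma\omega_c\Gamma(s).
\end{equation}
Without a pump, a bound state below the band exists precisely when $\Lambda<0$ \cite{Jiao,Yang}. Its energy $E_b<0$ solves $\omega_0-E_b=\int J(\omega)(\omega-E_b)^{-1}d\omega$. We now examine three cases.

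\medskip
(i) $\xi_{\max}<\Lambda$

In this case the gyroscope is subject to the same scaling limit as under Markovian damping. For every initial probe state, every pump shape and frequency, every linear drive, and every final measurement of the probe,
\begin{equation}
\delta\Omega\ge\frac{1}{C\sqrt{(N+1)T}}\qquad(T\ge1/\omega_0).\label{below}
\end{equation}
The initial state may be non-Gaussian and entangled with an idle ancilla that is also measured. The reason is that a weak pump cannot concentrate the motion of the probe at frequencies where $J$ vanishes. The probe trajectory can then be reconstructed from the incoming and outgoing reservoir fields, so the reservoir effectively monitors $n_d$. The proof is given in Appendix A.

\medskip
(ii) $\xi_{\max}>\max(\Lambda,0)$

In this case a constant pump is sufficient. Let $E_0=0$ if $\Lambda\ge0$ and $E_0=E_b$ otherwise. For $\mu<E_0$ we have $K\ge g\equiv E_0-\mu>0$. For $|x|<g$, define
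\begin{equation}
r(x)=\langle e,(K-x)^{-1}e\rangle=\Big[\omega_0-\mu-x-\int\frac{J\,d\omega}{\nu-x}\Big]^{-1}.
\end{equation}
As $\mu$ approaches $E_0$, $1/r(0)$ tends to $\max(\Lambda,0)$. We can therefore fix $\mu$ such that $1/r(0)\le\xi_{\max}$. For a small frequency $\epsilon>0$, we choose
\begin{equation}
\xi=[r(\epsilon)r(-\epsilon)]^{-1/2}.\label{const}
\end{equation}
The Cauchy-Schwarz inequality gives $r(\epsilon)r(-\epsilon)\ge\langle e,(K^2-\epsilon^2)^{-1/2}e\rangle^2\ge r(0)^2$, so $\xi\le\xi_{\max}$.

We first show that this pump creates an undamped mode of frequency $\epsilon$. Write $z=\bm x+i\bm p$ with real vectors $\bm x$ and $\bm p$, and set $K_\pm=K\pm\xi P$. Equation~(\ref{cl}) becomes $\dot{\bm x}=K_-\bm p$ and $\dot{\bm p}=-K_+\bm x$. The vectors $A_\pm=(K\mp\epsilon)^{-1}e/\sqrt{r(\pm\epsilon)}$ satisfy $(K\mp\epsilon)A_\pm=\xi PA_\mp$. Hence $U=A_++A_-$ and $V=(A_+-A_-)/\epsilon$ obey
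\begin{equation}
K_-U=\epsilon^2V,\qquad K_+V=U.\label{UV}
\end{equation}
As $\epsilon\to0$, both $U$ and $V=K_+^{-1}U$ converge. The probe component $U_0$ and the overlap $\langle U,V\rangle=\langle U,K_+^{-1}U\rangle$ have positive limits. We decompose a solution as
\begin{equation}
\bm x=q_1V+\bm x_\perp,\qquad\bm p=q_2U+\bm p_\perp,\qquad\langle U,\bm x_\perp\rangle=\langle V,\bm p_\perp\rangle=0.
\end{equation}
Equation~(\ref{UV}) gives $\dot q_1=\epsilon^2q_2$ and $\dot q_2=-q_1$, which describes the undamped mode.

The remainder $(\bm x_\perp,\bm p_\perp)$ is itself a solution, with the conserved energy $\langle\bm x_\perp,K_+\bm x_\perp\rangle+\langle\bm p_\perp,K_-\bm p_\perp\rangle$. This energy controls its norm uniformly in $\epsilon$. For the first term this follows from $K_+\ge g$. For the second, write $\bm p_\perp=\bm y+q_3U$ with $P\bm y=0$. The condition $\langle V,\bm p_\perp\rangle=0$ implies $|q_3|\le C\|\bm y\|$. For small $\epsilon$, therefore,
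\begin{equation}
\langle\bm p_\perp,K_-\bm p_\perp\rangle=\langle\bm y,K\bm y\rangle-\epsilon^2q_3^2\langle U,V\rangle\ge(g-C\epsilon^2)\|\bm y\|^2\ge\|\bm p_\perp\|^2/C.
\end{equation}
If a solution passes through $e$ or $ie$, its remainder has energy $O(1)$, because $Ke$, $KU$, and $KV$ are bounded. The remainder then has norm $O(1)$ at all times, while $q_1=O(1)$ and $q_2=O(1/\epsilon)$. Equation~(\ref{Ns}) gives $N_s(t)\le C_1/\epsilon^2$ for all $t$, with a fixed constant $C_1$. In particular, the solution with $f(T)=e$ is
\begin{equation}
f(t)=i\,\frac{U_0}{\langle U,V\rangle}\,\frac{\sin[\epsilon(T-t)]}{\epsilon}\,U+O(1).
\end{equation}

Now let $\epsilon$ be the smallest multiple of $\pi/T$ that is at least $\sqrt{2C_1/N}$. Then $N_s\le N/2$, $\|f(0)\|_n\le C$, and $\int_0^T|f_0|^2dt\ge T/(C\epsilon^2)$. Since $|f_0|\le C/\epsilon$, we can take $\kappa=\epsilon\sqrt N/C$ and still satisfy Eq.~(\ref{budget}). Equation~(\ref{exact}) gives $\delta\Omega\le C\epsilon/(T\sqrt N)$. Thus, for all sufficiently large $N$ and $T$,
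\begin{equation}
\delta\Omega\le\frac{C}{NT}\Big(1+\frac{\sqrt N}{gT}\Big).\label{above}
\end{equation}
This is Heisenberg scaling in both resources for all $T\ge\sqrt N/g$. Together, Eqs.~(\ref{below}) and (\ref{above}) show that for a pumped gyroscope the threshold for Heisenberg scaling is
\begin{equation}
\xi_{\max}+\gamma\omega_c\Gamma(s)=\omega_0.\label{threshold}
\end{equation}

\medskip
(iii) $\Lambda<0$, with a shaped pump

When the bound state exists, we can also obtain the optimal prefactor, and in a much shorter time. We set $\mu=E_b$ and $g=|E_b|$, so that $\nu\ge g$. The normalized bound state is
\begin{equation}
\chi=\sqrt Z\,\big(1,-\sqrt J/\nu\big),\qquad Z^{-1}=1+\int\frac{J}{\nu^2}d\omega.
\end{equation}
It satisfies $K\chi=0$, and $K\ge g$ on its orthogonal complement. Its thermal noise factor is
\begin{equation}
\vartheta=\|\chi\|_n^2=1+2Z\int\frac{n(\omega)J(\omega)}{(\omega-E_b)^2}d\omega.
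\end{equation}

We now prescribe the probe component of $f$ and solve for the pump. With $\sigma(x)=1/(1+e^{-x})$, let
\begin{gather}
f_0(t)=w(t)\equiv\sigma[\lambda(t-t_1)]\,\sigma[\lambda(t_2-t)],\label{w}\\
e^{2G}=\frac{N}{Z\vartheta},\qquad\lambda=\sqrt{g/T},\qquad t_1=\frac G\lambda,\qquad t_2=T-\frac{3G}{2\lambda}.\nonumber
\end{gather}
This describes squeezing by $e^{G}$, a long plateau, and amplification of the squeezed quadrature by $e^{3G/2}$. We assume that
\begin{equation}
\zeta=\frac{G}{\sqrt{gT}}+e^{-G/2}
\end{equation}
is smaller than a sufficiently small constant, with $G\ge1$. Then $w(0)=e^{-G}[1+O(\zeta)]$, $w(T)=e^{-3G/2}[1+O(\zeta)]$, and $\int_0^Tw^2dt=T[1+O(\zeta)]$.

The reservoir part of Eq.~(\ref{cl}), with $f_\omega(T)=0$, has the solution $f_\omega(t)=i\sqrt J\int_t^Te^{i\nu(\tau-t)}w(\tau)d\tau$. Integration by parts gives
\begin{equation}
f=\frac{w}{\sqrt Z}\chi+\tilde f,\qquad\tilde f=\Big(0,\frac{\sqrt J}{\nu}\varrho_\nu\Big),\qquad\varrho_\nu(t)=w(T)e^{i\nu(T-t)}-\int_t^Te^{i\nu(\tau-t)}\dot w(\tau)d\tau.\label{f}
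\end{equation}
The probe part of Eq.~(\ref{cl}) is then satisfied exactly by the pump
\begin{equation}
\xi(t)=\frac1{w(t)}\Big[i\dot w(t)-\int\frac J\nu\varrho_\nu(t)\,d\omega\Big].\label{pulse}
\end{equation}
In Appendix B we prove that, for all $0\le t\le T$,
\begin{equation}
|\xi(t)|\le C,\qquad\|\tilde f(0)\|\le C\zeta e^{-G},\qquad N_s(t)\le\tfrac12Z\vartheta e^{2G}(1+C\zeta).\label{three}
\end{equation}
The first bound is the pump amplitude required in this case, and it depends only on $J$ and $\omega_0$. The second gives $\|f(0)\|_n=\vartheta N^{-1/2}[1+O(\zeta)]$. The third, together with $w\le1$, allows $\kappa^2=\frac12N(1-C\zeta)$. The detector term in Eq.~(\ref{exact}) is smaller than $\|f(0)\|_n^2$ by a factor $O(e^{-G})$. We conclude that
\begin{equation}
\delta\Omega=\frac{\vartheta}{\sqrt2\,NT}\Big[1+O\Big(\frac{\ln N}{\sqrt{gT}}+N^{-1/4}\Big)\Big].\label{main}
\end{equation}
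For vacuum reservoirs $\vartheta=1$, and Eq.~(\ref{main}) attains the lossless bound (\ref{ceiling}) when $N\gg1$ and $gT\gg\ln^2N$. The time $T$ includes both the squeezing and the amplification. Neither $Z$ nor $\eta$ then appears in the leading term. Dressing slows the Sagnac phase by a factor $Z$, but the bound modes hold $N/Z$ quanta when the probe holds $N$, and these two effects cancel.

\section{COMPARISON WITH UNPUMPED SCHEMES}

In this section we show that Eqs.~(\ref{above}) and (\ref{main}) cannot be obtained by improving the input state or the measurement in Refs.~\cite{Bai19,Jiao,Yang}. In those schemes a state with $N$ quanta on average is exposed to vacuum reservoirs with no pump or drive. We also allow any common frequency modulation of bounded amplitude, which includes the type of control used in Ref.~\cite{BaiAn}.

Each mode then undergoes pure loss with an amplitude $u(T)$, where $u(0)=1$. First-order perturbation theory gives $|\partial_\Omega u(T)|\le T$. Following Ref.~\cite{Escher}, we represent the loss by a beam splitter with amplitudes $(u,v)$, and choose the phase of $v$ so that $u^*\partial_\Omega u+v^*\partial_\Omega v=0$. Differentiation then moves one quantum into an empty orthogonal mode, with squared amplitude $|\partial_\Omega u|^2/(1-|u|^2)$. This gives the familiar bound
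\begin{equation}
\mathcal F\le\frac{4NT^2}{1-|u(T)|^2}.
\end{equation}

The denominator cannot be made small. Conservation of the norm gives $1-|u(T)|^2=2\pi\int J|\hat u|^2d\omega$, where $\hat u(\omega)=(2\pi)^{-1/2}\int_0^Tu(t)e^{i\omega t}dt$. Let $\theta\ge0$ be a nonzero smooth function supported in $[1,2]$, and let $\Theta(\tau)=\int\theta(x)e^{ix\tau}dx$. For any frequency $L$,
\begin{equation}
\sqrt{2\pi}\int_L^{2L}\theta(\omega/L)\,\hat u(\omega)\,d\omega=\int_0^{LT}u(\tau/L)\,\Theta(\tau)\,d\tau.
\end{equation}
A bounded modulation implies $|\dot u|\le C$, and $\Theta$ decays rapidly. As $L\to\infty$, the right-hand side therefore tends to $i\int\theta(x)dx/x\ne0$, uniformly in the modulation and in $T\ge1/\omega_0$. We fix a large $L$ and apply the Cauchy-Schwarz inequality. Since $J$ is bounded below on $[L,2L]$, we obtain $1-|u(T)|^2\ge1/C$, and hence
\begin{equation}
\delta\Omega\ge\frac1{CT\sqrt N}.
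\end{equation}
The pumped gyroscope improves on this entire class by a factor of order $\sqrt N$.

As an example, take the parameters of Ref.~\cite{Yang}, namely $s=1$, $\gamma=0.05$, and the working point $\Omega_0=0.1\omega_0$. Then $\Lambda=1.1\omega_0-0.05\omega_c$. For $\omega_c=10\omega_0$ and $20\omega_0$, the error found there diverges with time. By Eq.~(\ref{above}), Heisenberg scaling is available in these two cases once $\xi_{\max}$ exceeds $0.6\omega_0$ and $0.1\omega_0$, respectively. For $\omega_c=25\omega_0$, where the phase error was found to stay bounded, Eq.~(\ref{main}) gives $\delta\phi\simeq\sqrt2/N$.

\section{DISCUSSION AND CONCLUSIONS}

The protocols require a coherent input, a classical pump of bounded amplitude, a linear drive of order $\sqrt N$, and homodyne detection. Their scope is that of the model in Eq.~(\ref{H}), with identical, known reservoirs and rotating-wave coupling. The condition $\mu<0$ places half the pump frequency below the band. Like the negative-energy bound state of Refs.~\cite{Jiao,Yang}, it presumes a band edge at a positive laboratory frequency, which also makes $n(\omega)$ bounded. Any additional Markovian loss would eventually restore the $1/\sqrt{NT}$ limit \cite{Gorecki}. As in Refs.~\cite{Jiao,Yang}, the error is a local one, evaluated at a working point.

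The optimality of Eq.~(\ref{main}) refers to the inputs and controls covered by Eq.~(\ref{ceiling}). Without loss, the scheme of Ref.~\cite{Jiao}, which places a beam splitter before the encoding and measures parity, has a prefactor smaller by $\sqrt2$. We have not optimized the constant in Eq.~(\ref{above}) or treated the boundary $\xi_{\max}=\Lambda$.

In conclusion, a pump of fixed strength restores Heisenberg scaling in both the number of quanta and the time for every Ohmic-family reservoir. The bound-state criterion of earlier gyroscopes is replaced by the sharp threshold (\ref{threshold}). Where a bound state exists, the pulse (\ref{pulse}) removes the effect of zero-temperature dissipation and detector loss at leading order.

\section*{APPENDIX A: PRECISION BOUND BELOW THE THRESHOLD}

We set $\mu=0$ and absorb the pump frequency into $\xi(t)$. For a solution $z$ of Eq.~(\ref{cl}), let $u=z_0$ on $[0,T]$ and $u=0$ elsewhere. Let $z_R$ be the reservoir part of $z$, and define $R=\|z_R(0)\|+\|z_R(T)\|$. We first show that
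\begin{equation}
\|u\|_2+\sup_t|u(t)|\le CR.\label{obs}
\end{equation}

Integrating the reservoir equation gives
\begin{equation}
z_\omega(T)e^{i\omega T}-z_\omega(0)=-i\sqrt{2\pi J(\omega)}\,\hat u(\omega).\label{io}
\end{equation}
Hence $\|\hat u\|_{L^2(I)}\le C_IR$ on each compact interval $I\subset(0,\infty)$. On $[0,T]$, the probe equation is
\begin{equation}
i\dot u-\omega_0u-M=\xi u^*+q,\qquad M(t)=-i\int_{-\infty}^tF^*(t-\tau)u(\tau)d\tau,\label{volterra}
\end{equation}
where $q(t)=\int\sqrt J\,z_\omega(0)e^{-i\omega t}d\omega$ and
\begin{equation}
F(\tau)=\int Je^{i\nu\tau}d\omega=\frac{\gamma\Gamma(s+1)\omega_c^2\,e^{-i\mu\tau}}{(1-i\omega_c\tau)^{s+1}}.\label{F}
\end{equation}
This kernel is absolutely integrable. We extend $q$ by $0$ for $t<0$ and by $-M$ for $t>T$. For $t>T$, Eq.~(\ref{io}) gives $M(t)=\int\sqrt J\,[z_\omega(T)e^{i\omega T}-z_\omega(0)]e^{-i\omega t}d\omega$. Since $J$ is bounded, Plancherel's theorem yields $\|q\|_2\le CR$. Including the jumps of $u$ at $0$ and $T$, the Fourier transform of Eq.~(\ref{volterra}) is
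\begin{equation}
D(\omega)\hat u=\widehat{\xi u^*}+\hat q+\frac{i}{\sqrt{2\pi}}\big[u(0)-u(T)e^{i\omega T}\big],\qquad D(\omega)=\omega-\omega_0+\int\frac{J(\omega')d\omega'}{\omega'-\omega-i0}.\label{FT}
\end{equation}

The function $D(\omega)-\omega$ is bounded and continuous because $F$ is integrable, and $D(\omega)\le-\Lambda$ for $\omega\le0$. Choose $\Lambda'$ with $\xi_{\max}<\Lambda'<\Lambda$. Outside some compact interval $I\subset(0,\infty)$, we have $|D|\ge\Lambda'$, and $1/D$ is square integrable there. We use Eq.~(\ref{io}) on $I$ and Eq.~(\ref{FT}) outside it. With $b^2=|u(0)|^2+|u(T)|^2$, this gives
\begin{equation}
\|u\|_2\le\frac{\xi_{\max}}{\Lambda'}\|u\|_2+CR+Cb.
\end{equation}
To bound $b$, we take the norm of Eq.~(\ref{FT}) on $[\omega_0,\omega_0+L]$. There the bracket has squared norm at least $(L-2/T)b^2$, so
\begin{equation}
\sqrt{L-2/T}\;b\le\sqrt{2\pi}\,\xi_{\max}\|u\|_2+C_LR.
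\end{equation}
For a large fixed $L$, the last two inequalities imply $\|u\|_2+b\le CR$. Equation~(\ref{volterra}) then gives $\|\dot u\|_{L^2(0,T)}\le CR$. The inequality $|u(t)|^2\le b^2+2\|u\|_2\|\dot u\|_{L^2(0,T)}$ completes the proof of Eq.~(\ref{obs}).

By Eq.~(\ref{obs}), $u$ is a real-linear function of the pair $(z_R(0),z_R(T))$, bounded in both the $L^2$ norm and the supremum norm. We extend this map to all pairs by orthogonal projection. The Heisenberg operators obey the same linear equations, up to c-numbers from the drives. At $\Omega=0$ we therefore have
\begin{equation}
c_j(t)=c_j^{\rm in}(t)+c_j^{\rm out}(t).
\end{equation}
Here $c_j^{\rm in}$ is linear in the initial reservoir operators of axis $j$ and their adjoints. The part $c_j^{\rm out}$ contains the final reservoir operators of that axis and the c-numbers. Since $n(\omega)$ is bounded, each quadrature $A(t)$ of $c_j^{\rm in}$ has two properties. The supremum bound gives $\langle A(t)^2\rangle\le C$. The $L^2$ bound shows that the positive kernel $\langle A(t)A(t')\rangle$ has operator norm at most $C$.

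Let $n_d^{\rm out}=x_1^{\rm out}p_2^{\rm out}-x_2^{\rm out}p_1^{\rm out}$. Its time integral is an observable of the final reservoirs, so an $\Omega$-dependent unitary generated by it does not change the state of the probe. The Fisher information of the probe is at most that of any purification \cite{Fujiwara,Escher}. Consequently,
\begin{equation}
\mathcal F\le4\Big\langle\Big[\int_0^T(n_d-n_d^{\rm out})\,dt\Big]^2\Big\rangle,\qquad
n_d-n_d^{\rm out}=x_1^{\rm in}p_2+p_2^{\rm in}x_1^{\rm out}-x_2^{\rm in}p_1-p_1^{\rm in}x_2^{\rm out}.
\end{equation}
Each term has the form $A(t)A'(t)$, where $A$ is an incoming quadrature of one axis and $A'$ belongs to the other axis. Equation~(\ref{budget}) and $c^{\rm out}_j=c_j-c^{\rm in}_j$ imply $\langle A'(t)^2\rangle\le C(N+1)$. The initial reservoir of each axis is uncorrelated with everything else, so the second moment factorizes:
\begin{equation}
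\Big\langle\Big[\int_0^T AA'dt\Big]^2\Big\rangle=\iint\langle A(t)A(t')\rangle\langle A'(t)A'(t')\rangle\,dt\,dt'\le C(N+1)T.
\end{equation}
The last step bounds the trace of a product of two positive kernels by the operator norm of the first times the trace of the second. Hence $\mathcal F\le C(N+1)T$, which proves Eq.~(\ref{below}).

\section*{APPENDIX B: ESTIMATES FOR THE SHAPED PUMP}

Here we prove Eq.~(\ref{three}). We use units with $g=1$, so that $\lambda\le\lambda G\le\zeta$. Define
\begin{equation}
\ell=\frac{\dot w}{w}=\lambda\sigma[\lambda(t_1-t)]-\lambda\sigma[\lambda(t-t_2)],\qquad\ell_+=\lambda\sigma[\lambda(t_1-t)]+\lambda\sigma[\lambda(t-t_2)].
\end{equation}
These functions satisfy
\begin{equation}
|\ell|\le\ell_+\le\lambda,\qquad|\dot\ell|\le\lambda\ell_+,\qquad\int_0^T\ell_+dt\le3G,\qquad\int_0^T\ell_+w\,dt\le2.
\end{equation}
The function $w$ rises to a single maximum, which is at least $1/4$, and then falls. It returns to the value $w(0)$ at $t_3=t_1+t_2<T$, and $w(t)\ge w(T)$ on $[0,T]$.

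We begin with the leakage and the pump. Let $Y=\pi/(2\lambda)$. For small $\zeta$ we have $Y\ge3G$, and hence $e^{-Y}\le C\lambda w(T)$. The inequality $|\sigma(x+iy)|\le\sqrt2\,\sigma(x)$, valid for $|y|\le\pi/2$, gives
\begin{equation}
|\dot w(t+iy)|\le C\ell_+(t)w(t),\qquad|\ddot w(t+iy)|\le C\lambda\ell_+(t)w(t)\qquad(0\le y\le Y).
\end{equation}
Shifting the contour in Eq.~(\ref{f}) upward by $Y$, we obtain
\begin{align}
\varrho_\nu(t)={}&e^{i\nu(T-t)}\Big[w(T)+i\int_0^Ye^{-\nu y}\dot w(T+iy)dy\Big]-i\int_0^Ye^{-\nu y}\dot w(t+iy)dy\nonumber\\
&-e^{-\nu Y}\int_t^Te^{i\nu(\tau-t)}\dot w(\tau+iY)d\tau.\label{contour}
\end{align}
Since $\nu\ge1$, it follows that
\begin{equation}
|\varrho_\nu(t)|\le w(T)+C\lambda w(t),\qquad\|\tilde f(t)\|\le C[w(T)+\lambda w(t)].\label{leak}
\end{equation}
At $t=0$ this is the second bound in Eq.~(\ref{three}).

The second term of Eq.~(\ref{contour}) equals $-i\dot w(t)/\nu+O(\lambda\ell_+w)$. In Eq.~(\ref{pulse}), its leading part combines with $i\dot w$ to give $i\dot w/Z$. For the other two terms we use Eq.~(\ref{F}) with $\mu=-1$, which shows that $|F(\tau+iy)|\le e^{-y}|F(\tau)|$. Integration from $y$ to infinity then gives $|\int(J/\nu)e^{i\nu\tau-\nu y}d\omega|\le e^{-y}|F(\tau)|$. Therefore
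\begin{equation}
\Big|\xi-\frac{i\ell}Z\Big|\le C\rho,\qquad\rho(t)\equiv\lambda\ell_+(t)+\frac{w(T)}{w(t)}\Big[|F(T-t)|+\int_0^T|F(\tau-t)|\,\ell_+(\tau)w(\tau)\,d\tau\Big].\label{rho}
\end{equation}
The bracket is bounded, which proves the first bound in Eq.~(\ref{three}). Its time integral is also bounded, and $w(T)/w(t)\le C\zeta$ on $[0,t_3]$. Thus
\begin{equation}
\int_0^T\rho\,dt\le C,\qquad\int_0^{t_3}\rho\,dt\le C\zeta.\label{rhoint}
\end{equation}

It remains to bound the number of quanta. Let $z$ be any solution of Eq.~(\ref{cl}) with $\|z(0)\|=1$, and let $\Pi$ project onto $\chi$. Since $e^{-Ky}e=\sqrt Z\chi+O(e^{-y})$, the operator
\begin{equation}
S=\int_0^\infty e^{-Ky}(P/Z-\Pi)e^{-Ky}dy
\end{equation}
is bounded and real, and it satisfies $KS+SK=P/Z-\Pi$. We substitute $z=\tilde z-i\ell S\tilde z^*$, which is invertible for small $\lambda$. Using Eq.~(\ref{rho}) and $\ell^2+|\dot\ell|\le2\rho$, we find
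\begin{equation}
\frac{d\tilde z}{dt}=-iK\tilde z+\ell\,\Pi\tilde z^*+O(\rho\|\tilde z\|).
\end{equation}
Write $\tilde z=(x+ip)\chi+z_\perp$, with real $x$ and $p$ and with $z_\perp$ orthogonal to $\chi$. Then
\begin{equation}
|\dot x-\ell x|\le C\rho\|\tilde z\|,\qquad\frac d{dt}\|z_\perp\|\le C\rho\|\tilde z\|.\label{ode}
\end{equation}

We control $p$ through the conserved quantity $\im\langle f,z\rangle=O(w(0))$. By Eq.~(\ref{f}),
\begin{equation}
\im\langle f,z\rangle=p\re\langle f,\chi\rangle+\im\langle\tilde f,x\chi+z_\perp\rangle+O(\lambda w\|\tilde z\|).
\end{equation}
The first bound in Eq.~(\ref{leak}) gives
\begin{equation}
\re\langle f,\chi\rangle\ge\frac{w}{\sqrt Z}-\sqrt Z(Z^{-1}-1)(1+C\lambda)w\ge(\sqrt Z-C\lambda)w.
\end{equation}
With $v=|x|+\|z_\perp\|$, it follows that
\begin{equation}
|p|\le C\frac{w(0)}{w(t)}+C\Big[\lambda+\frac{w(T)}{w(t)}\Big]v.\label{p}
\end{equation}

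Let $W(t)=\max_{\tau\le t}w(\tau)/w(0)$. Because $w$ has a single maximum, $w(t)/w(\tau)\le W(t)/W(\tau)$ for $\tau\le t$. We also have $w(0)/w(t)\le CW(t)$ and $W\le Ce^G$. Integrating Eq.~(\ref{ode}) and using Eq.~(\ref{p}) gives
\begin{equation}
\frac{v(t)}{W(t)}\le C+C\int_0^t\rho\,\Big(1+\frac vW\Big)d\tau.
\end{equation}
By Gronwall's inequality, $\|\tilde z(t)\|\le CW(t)$ on $[0,T]$. We insert this into Eqs.~(\ref{ode}) and (\ref{p}) and use the second bound in Eq.~(\ref{rhoint}). For $t\le t_3$ the result is
\begin{equation}
\Big|x(t)-\frac{w(t)}{w(0)}x(0)\Big|+|p(t)|+\|z_\perp(t)\|\le C\zeta e^G.\label{sharp}
\end{equation}

In particular, $v(t_3)\le C\zeta e^G$. On $[t_3,T]$ we have $\ell\le0$ and $w(0)/w\le Ce^{G/2}\le C\zeta e^G$. There, Eqs.~(\ref{ode}) and (\ref{p}) give $\dot v\le C\rho\,(v+\zeta e^G)$. A second use of Gronwall's inequality extends Eq.~(\ref{sharp}) to all $t\le T$. Returning to $z$, we obtain
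\begin{equation}
z_0(t)=\sqrt Z\,\frac{w(t)}{w(0)}\re\langle\chi,z(0)\rangle+O(\zeta e^G)\|z(0)\|.
\end{equation}

The operator $\delta c_j(t)$ is the same real-linear functional of $\delta B_j(0)$. For any vector $h$, the observable $\re\langle h,\delta B_j(0)\rangle$ has variance $\|h\|_n^2/4\le C\|h\|^2$. Hence $\Var x_j\le\frac12Z\vartheta e^{2G}(1+C\zeta)$ and $\Var p_j\le C\zeta^2e^{2G}$. By Eq.~(\ref{Ns}), this is the third bound in Eq.~(\ref{three}).

\end{document}
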